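\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\LL}{\mathbf L}
\newcommand{\kk}{\mathbf k}
\newcommand{\pp}{\mathbf p}
\newcommand{\hh}{\mathbf h}
\newcommand{\sss}{\mathbf s}
\newcommand{\zz}{\mathbf z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
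\DeclareMathOperator{\im}{Im}

\title{Universality of the cut locus for invariant Carnot-Carath\'eodory metrics on simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cartan decomposition and the Killing form define on a simple Lie group a Carnot-Carath\'eodory metric whose geodesics are products of two exponentials. We prove that the cut loci of these metrics are universal. Take any smooth family of minimization problems on a closed manifold, parametrized by a closed manifold, whose minima have finite multiplicity. Up to two constants, its value function is the squared distance from the identity along a submanifold of any such group of large enough rank, and its minima correspond one to one to the optimal geodesics. In particular, the Maxwell set of every versal family is, up to a Euclidean factor, a local model of the cut locus of $SU(n)$ and of $SL(n)$ for some $n$.

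We then prove that, as soon as the rank is at least two, the cut locus has codimension one arbitrarily close to the identity. Apart from four dual pairs of low dimension, symmetries cannot account for it. Finally, computing the distance on $SU(n)$ or $SL(n)$ is NP-hard.
\end{abstract}

\section{Introduction}

This paper is about the cut locus $K_\Id$ (the points joined to the identity by at least two optimal geodesics) of the sub-Riemannian structures that a Cartan decomposition defines on a simple Lie group of higher rank.

Let $G$ be a connected simple Lie group and $\kk\oplus\pp$ a Cartan decomposition of its Lie algebra, with $\kk$ maximal compact if $G$ is noncompact. The left translates of $\pp$, with a multiple of the Killing form, make $G$ a \textbf{$\kk\oplus\pp$ sub-Riemannian manifold}. We denote its distance by $d$, and we call \emph{rank} the dimension of a maximal abelian subspace of $\pp$. For instance, $SU(n)$ and $SL(n)=SL(n,\R)$, with $\kk=so(n)$, have rank $n-1$. Every optimal geodesic from the identity has the form (see \cite{ABB,BCG})
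\begin{equation}\label{geod}
g(t)=e^{(A_k+A_p)t}e^{-A_kt},\qquad A_k\in\kk,\quad A_p\in\pp .
\end{equation}

Boscain and Rossi \cite{BR} determined $K_\Id$ for $SU(2)$, $SO(3)$ and $SL(2)$. Near the identity it has codimension two, and all its points are produced by symmetries. They also expressed the distance on $SU(2)$ through the inverse of an elementary function, which settles for that group a question of Brockett \cite{Bro99} on the inversion of \eqref{geod}. Symmetries have since led to the cut locus of several other groups, see e.g.\ \cite{Sac,AS}. Their role in general $\kk\oplus\pp$ problems is studied in \cite{AD,DS}. In \cite{DS} it is proved, assuming that the orbit space has negative curvature, that the cut locus lies in the singular part of the action of $e^\kk$ by conjugation. The distance on step two Carnot groups, which are the nilpotent approximations of our structures, is characterized in \cite{LZ}, and it is compared with the distance on $G$ in \cite{BHY1,BHY2}.

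To our knowledge, the structure of $K_\Id$ in higher rank has remained unknown. Formula \eqref{geod}, and the description of cut loci of Riemannian symmetric spaces by root systems \cite{Sak}, might suggest that it is simple. We show that, on the contrary, every minimization problem with minima of finite multiplicity can be read in it.

Let $M,Y$ be closed manifolds and $F\in C^\infty(M\times Y)$. Set
\[
f(x)=\min_{y\in Y}F(x,y),\qquad Z_x=\{y\in Y\mid F(x,y)=f(x)\},\qquad \Sigma_F=\{x\in M\mid \#Z_x\geq2\}.
\]
The set $\Sigma_F$ is the \emph{Maxwell set} of $F$. We say that $F$ is of \emph{finite type} if, for every $x$, each $y\in Z_x$ has finite multiplicity as a critical point of $F(x,\cdot)$. This means that its local algebra, i.e.\ the germs of functions at $y$ modulo the partial derivatives of $F(x,\cdot)$, has finite dimension. Our main result is the following.

\begin{theorem}\label{t-univ}
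Let $F$ be of finite type. There is $r_0$ with the following property. For every $\kk\oplus\pp$ sub-Riemannian manifold $G$ of rank at least $r_0$, compact or not, and every neighborhood of $\Id$, there are a smooth embedding $\iota$ of $M$ in that neighborhood and constants $c_0\in\R$, $c_1>0$ such that, for all $x\in M$:
\begin{itemize}
\item $d(\Id,\iota(x))^2=c_0+c_1f(x)$;
\item the optimal geodesics from $\Id$ to $\iota(x)$ are in bijection with $Z_x$.
\end{itemize}
In particular $\iota^{-1}(K_\Id)=\Sigma_F$.
\end{theorem}

The equalities are exact. Call a closed Riemannian manifold $M$, with base point $o$, of finite type if each minimizing geodesic from $o$ has finite multiplicity as a critical point of the energy on (finely) broken geodesics with the same endpoints. For families as well as for metrics, finite type is a generic condition, see \cite{Tou,Buc,Wal}.

\begin{corollary}\label{c-riem}
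Let $(M,o)$ be a closed connected Riemannian manifold of finite type, of any dimension. In every $\kk\oplus\pp$ sub-Riemannian manifold of large enough rank there is an embedding $\iota$ of $M$ such that $d(\Id,\iota(x))^2=c_0+c_1d_M(o,x)^2$ and $\iota^{-1}(K_\Id)$ is the cut locus of $o$.
\end{corollary}

Recall that $F$ is \emph{versal} at $x$ if the function $1$ and the derivatives $\partial F/\partial x_i(x,\cdot)$ span the direct sum of the local algebras at the points of $Z_x$. In this case we obtain the whole germ of $K_\Id$, and not only a slice of it.

\begin{corollary}\label{c-versal}
Let $F$ be of finite type and versal at $x$. Let $G=SU(n)$ or $SL(n)$, with $n$ even and large. Then at some points, arbitrarily close to $\Id$, the germ of $(G,K_\Id)$ is diffeomorphic to the germ of $(M\times\R^s,\Sigma_F\times\R^s)$ at $(x,0)$, where $s=\dim G-\dim M$.
\end{corollary}

Complicated cut loci and prescribed singularities of the energy were obtained in \cite{GS,IV,NS} by building a metric for the purpose. Here the metric is the canonical homogeneous one, and only the endpoint is chosen. We use the word universality as it is used for linkages \cite{KM}.

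The picture of \cite{BR} already changes in rank two. Call \emph{symmetry} a map $g\mapsto\phi(g)$ or $g\mapsto\phi(g)^{-1}$, other than the identity map, where $\phi$ is an automorphism of $G$ preserving $\pp$. Symmetries preserve $d(\Id,\cdot)$.

\begin{theorem}\label{t-two}
Let $G$ be a $\kk\oplus\pp$ sub-Riemannian manifold of rank at least two.
\begin{itemize}
\item In every neighborhood of $\Id$, the set $K_\Id$ has positive Hausdorff measure of dimension $\dim G-1$ (with respect to a Riemannian metric).
\item Near $\Id$, the points fixed by some symmetry $g\mapsto\phi(g)$ form a set of codimension at least two. The same holds for all symmetries, unless the Lie algebra is $sl(3,\R)$, $sl(3,\C)$, $so(2,3)$, $so(2,4)$, or the decomposition is the compact dual of one of these.
\end{itemize}
\end{theorem}

The last result concerns Brockett's question: the shortest solution of \eqref{geod} with a given endpoint is hard to find. We normalize $|X|^2=\frac12\Tr(X^*X)$.

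\begin{theorem}\label{t-np}
Let $G=SU(n)$ or $G=SL(n)$, with $\kk=so(n)$. There is an absolute constant $C$ such that the following problem is NP-hard: given $n$ and a matrix $X$ in the Lie algebra of $G$, with entries in $\mathbb Q(\ii)$, compute $d(\Id,e^X)$ with error at most $n^{-C}$.
\end{theorem}

We make no claim about rank one, and we give no effective bound on $r_0$.

The paper is organized as follows. In Section \ref{s-basic} we fix the notation and rescale the problem at the identity. In Section \ref{s-torus} we find a point reached optimally by a torus of geodesics, and we compute how their cost changes when the point moves. Section \ref{s-min} contains two lemmas on minimum functions. In Section \ref{s-cut} we prove the theorems. The idea is that moving the endpoint creates couplings, which we can prescribe, between the circles of the torus. Minimizing over some of the circles then approximates any function of the remaining ones, and finite multiplicity allows us to remove the error.

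\section{Basic Definitions}\label{s-basic}

\subsection{$\kk\oplus\pp$ sub-Riemannian manifolds}

From now on $\LL=\kk\oplus\pp$ is a \emph{noncompact} simple real Lie algebra, with Cartan involution $\theta$. We use on $\LL$ a positive multiple $\ip{X}{X'}$ of $-\mathrm{Kil}(X,\theta X')$; the multiple only rescales $d$. The operators $\ad X$ are symmetric for $X\in\pp$ and skew-symmetric for $X\in\kk$. Hence
\begin{equation}\label{adj}
\ip{A}{[b,a]}=\ip{[A,a]}{b},\qquad A\in\kk,\quad a,b\in\pp .
\end{equation}
The Lie algebra of $G$ is either $\LL$ or the compact dual $\kk\oplus\ii\pp$. By Cartan duality this covers all cases. We refer to \cite{Hel} for restricted roots and for the classification.

Horizontal curves from $\Id$ solve $\dot g=gu$ on $[0,1]$, with a square integrable control $u$ taking values in $\pp$ (resp.\ $\ii\pp$). A control is \emph{optimal} if it has the least $L^2$ norm among those with the same endpoint. This norm is the distance. Optimal controls exist, and by \eqref{geod} they are analytic in $t$. Both facts also hold in step two Carnot groups \cite{ABB}.

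\subsection{The rescaled problem}

Write $u\in\mathcal H=L^2([0,1],\pp)$ and its cost as
\[
u=\frac{a_0}2+\sum_{\nu\geq1}\big(a_\nu\cos2\pi\nu t+b_\nu\sin2\pi\nu t\big),\qquad
C(u)=2\|u\|^2=\frac{|a_0|^2}2+\sum_{\nu\geq1}\big(|a_\nu|^2+|b_\nu|^2\big).
\]
Let $\delta\neq0$ be real if $G$ is noncompact, and purely imaginary if $G$ is compact. For $q=(\xi,W)\in\pp\oplus\kk$ set
\[
\Phi_\delta(q)=\exp\Big(\frac{\delta}{2}\,\xi-\frac{\delta^2}{4\pi}\,W\Big)\in G .
\]
For $u$ in a given ball and $\delta$ small, write the endpoint of the control $\delta u$ as $\Phi_\delta(\cE_\delta(u))$. Its logarithm is the Magnus series
\[
\delta\int_0^1u\,dt+\frac{\delta^2}2\int_0^1\Big[\int_0^tu,\,u(t)\Big]dt+\dots
\]
The coefficient of $\delta^j$ is an integral of brackets of length $j$, so it lies in $\pp$ for $j$ odd and in $\kk$ for $j$ even. Thus $\cE_\delta(u)$ is analytic in $(\delta^2,u)$, also at $\delta=0$. Integrating the first two terms we get the nilpotent approximation
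\begin{equation}\label{E0}
\cE_0(u)=(\xi,W),\qquad \xi=a_0,\qquad W=\sum_{\nu\geq1}\frac1\nu\,[b_\nu,a_\nu-a_0].
\end{equation}
The study of such problems goes back to Gaveau and Brockett \cite{Gav,Bro82}. Tori of geodesics with a vertical endpoint are studied in \cite{AGL}.

For $\delta\ne0$ let $\cM_\delta(q)$ be the set of $u$ such that $\delta u$ is an optimal control for $\Phi_\delta(q)$. Let $\cM_0(q)$ be the set of minimizers of $C$ on $\cE_0^{-1}(q)$. Denote by $V_\delta(q)$ the cost of the elements of $\cM_\delta(q)$, so that
\begin{equation}\label{dV}
d(\Id,\Phi_\delta(q))^2=\tfrac12|\delta|^2V_\delta(q).
\end{equation}
As $\delta\to0$, $V_\delta$ converges locally uniformly to the continuous function $V_0$ (see \cite{Bel}). In particular, for bounded $q$ and small $\delta$, the elements of $\cM_\delta(q)$ stay in a fixed ball and satisfy $\cE_\delta(u)=q$.

\begin{lemma}\label{l-comp}
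Let $q_j\to q$, $\delta_j\to0$ and $u_j\in\cM_{\delta_j}(q_j)$. Then a subsequence of $u_j$ converges in $\mathcal H$ to an element of $\cM_0(q)$. If instead $\delta_j=\delta$ is fixed, the same holds with limit in $\cM_\delta(q)$.
\end{lemma}

\begin{proof}
Take a weak limit $u$. Endpoint maps are weakly sequentially continuous, and $\cE_\delta\to\cE_0$ uniformly on balls, so $u$ has the required endpoint. Its cost is at most $\lim C(u_j)$, which is the optimal cost. Hence $u$ is optimal and the norms converge.
\end{proof}

\section{A torus of optimal geodesics and its perturbations}\label{s-torus}

\subsection{Commuting copies of $sl(2)$}

\begin{definition}
An \emph{admissible system} is a $\theta$-invariant subalgebra $\hh\subset\LL$ together with commuting subalgebras $\sss_1,\dots,\sss_m\subset\hh$. Each $\sss_j$ has a basis $H_j,S_j\in\pp$, $J_j\in\kk$ with the commutation relations of
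\begin{equation}\label{mat}
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Moreover we require:
\begin{description}
\item[(A1)] for some maximal abelian $\mathbf a\subset\pp$, the $H_j$ are the coroots of restricted roots $\beta_j$ of maximal length, and $\sum_j|\alpha(H_j)|\leq2$ for every restricted root $\alpha$;
\item[(A2)] the centralizer $\zz$ of $\sss=\bigoplus\sss_j$ in $\kk$ meets $\hh$ only in $0$.
\end{description}
\end{definition}

We normalize the scalar product so that the $H_j,S_j,J_j$ are orthonormal. Both $\hh$ and $\hh^\perp$ are invariant under $\theta$ and $\ad\hh$, so (A2) gives $\zz\perp\hh$.

By (A1), the irreducible $\sss$-submodules of $\LL$ are of four kinds: trivial, the standard module $\R^2_j$ of $\sss_j$, the product $\R^2_i\otimes\R^2_j$, and the adjoint module $\sss_j$. Denote the isotypic components of the last two kinds by $\LL^{ij}$ and $\LL^{jj}$. The isotypic components are orthogonal and $\theta$-invariant. On $\R^2_j$ and on $\LL^{ij}$, $i\neq j$, the operators $\ad H_j,\ad S_j,\ad J_j$ multiply like the matrices \eqref{mat}.

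A \emph{link} between $i\neq j$ is a unit vector $x_{ij}\in\hh\cap\pp\cap\LL^{ij}$ that commutes with $H_i+H_j$ and $S_i+S_j$, hence with $J_i+J_j$.

\begin{lemma}\label{l-exist}
\begin{description}
\item[i)] Assume that the rank is at least $\max\{9,2m\}$, or that the restricted root system is $C_r$ or $BC_r$ with $r\geq m$. For every $l<m$ there is an admissible system with links $x_{ij}$ for all $i\leq l<j\le m$.
\item[ii)] Assume that the rank is at least two and that the restricted root system is not $C_r$ (including $B_2=C_2$) or $BC_r$. There is an admissible system with $m=1$ and $\hh\simeq sl(3,\R)$, in which $\theta X=-X^T$ and $\sss_1$ is the upper left block.
\end{description}
\end{lemma}

\begin{proof}
Take linearly independent restricted roots $\alpha_i$ whose differences are not roots. Choose root vectors $E_i$ so that $E_i$, $-\theta E_i$ and the coroot form an $sl(2)$-triple. We have $[E_i,\theta E_j]=0$ for $i\neq j$, so by the representation theory of $sl(2)$ the Serre relations hold. The triples therefore generate the split algebra $\hh$ with simple roots $\alpha_i$. On it $\theta$ is the Chevalley involution, that is $X\mapsto-X^T$ in the matrix realizations below.

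i) The root system is classical. In types $A,B,D$ take $\alpha_i=e_i-e_{i+1}$, $i<2m$. Then $\hh\simeq sl(2m,\R)$, and we set $\beta_j=e_{2j-1}-e_{2j}$. In types $C,BC$ take $e_1-e_2,\dots,e_{m-1}-e_m,2e_m$. Then $\hh$ is the symplectic algebra of $\R^2\oplus\dots\oplus\R^2$, and we set $\beta_j=2e_j$. In both cases $\sss_j$ is the $j$-th diagonal $2\times2$ block, and (A2) is immediate. Every root is of the form $\pm e_a\pm e_b$, $\pm e_a$ or $\pm2e_a$, and $\sum_j|e_a(H_j)|\leq1$. This gives (A1).

In the first case, a link is a multiple of the matrix whose only nonzero blocks, $(i,j)$ and $(j,i)$, equal the identity. In the second case we replace $(S_j,J_j)$ by $(-S_j,-J_j)$ for $j>l$, and we take both blocks equal to $\mathrm{diag}(1,-1)$.

ii) The root system contains two roots of maximal length at angle $2\pi/3$; take them as $\alpha_1,\alpha_2$. For $m=1$, the inequality in (A1) holds for any root of maximal length.
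\end{proof}

\subsection{The torus}

Fix an admissible system and set $J=\sum J_j$. We have $\pp=\pp_0\oplus\pp_1\oplus\pp_2$ and $\kk=\kk_0\oplus\kk_1\oplus\kk_2$, where $(\ad J)^2=-\lambda^2$ on the spaces with index $\lambda$. Components are denoted by a superscript $(\lambda)$. Adding eigenvalues we get
\[
[\pp_2,\pp_\lambda]\subset\kk_{2-\lambda},\qquad[\pp_2,\kk_2]\subset\pp_0 .
\]
The operator $I=\frac12\ad J$ is a complex structure on $\pp_2$, and $IH_j=S_j$. Links belong to $\pp_0$.

If $\cE_0(u)=(\xi,W)$, then \eqref{adj} and \eqref{E0} give
\begin{equation}\label{calib}
C(u)=\ip JW+\frac{|\xi|^2}2+D(u)+\sum_{\nu\geq1}\frac1\nu\ip{[J,\xi]}{b_\nu},
\end{equation}
where $D(u)=\sum_{\nu\geq1}\big(|a_\nu|^2+|b_\nu|^2-\frac1\nu\ip{[J,a_\nu]}{b_\nu}\big)$ satisfies
\begin{equation}\label{defect}
D(u)\geq|b_1^{(2)}-Ia_1^{(2)}|^2+|a_1^{(0)}|^2+|b_1^{(0)}|^2+\tfrac12\big(|a_1^{(1)}|^2+|b_1^{(1)}|^2\big)+\tfrac12\sum_{\nu\geq2}\big(|a_\nu|^2+|b_\nu|^2\big).
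\end{equation}
Thus $D(u)=0$ if and only if $(a_1,b_1)=(z,Iz)$ with $z\in\pp_2$ and all modes $\nu\geq2$ vanish.

Set $r_j=j/2$. For $w\in\T^m=\{w\in\C^m\mid|w_j|=1\}$ define
\[
a=a(w)=\sum_ja^j,\qquad a^j=r_j(\re w_j\,H_j+\im w_j\,S_j),\qquad b=b(w)=\sum_jb^j,\qquad b^j=Ia^j,
\]
and $u_w=a\cos2\pi t+b\sin2\pi t$. Then
\[
\cE_0(u_w)=q_0:=(0,W_0),\qquad W_0=[b,a]=2\sum_jr_j^2J_j .
\]
On $\LL^{ij}$, $i\ne j$, omitting the symbol $\ad$, we have
\begin{equation}\label{cliff}
(a^j)^2=(b^j)^2=r_j^2,\qquad b^j=J_ja^j=-a^jJ_j,\qquad J_j^2=-1,\qquad J_i=J_j\ \text{ on }\LL^{ij}\cap(\pp_2\oplus\kk_2).
\end{equation}

\begin{lemma}\label{l-torus}
Let $\mu(z)=[Iz,z]\in\kk_0$ for $z\in\pp_2$.
\begin{description}
\item[i)] The map $\pp\times\pp\to\kk$, $(\alpha,\beta)\mapsto[b,\alpha]+[\beta,a]$, has image $\kk\cap\zz^\perp$.
\item[ii)] The kernel of $d\mu$ at $a(w)$ is the tangent space of the torus $a(\T^m)$.
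\item[iii)] $\mu^{-1}(W_0)=a(\T^m)$, and $\cM_0(q_0)=\{u_w\mid w\in\T^m\}$.
\end{description}
\end{lemma}

\begin{proof}
i) By \eqref{adj}, the orthogonal complement of the image is the centralizer of $a$ and $b$ in $\kk$. Since the $r_j$ are distinct, polynomials in $\ad W_0$ separate the components $a^j,b^j$. Hence $a$ and $b$ generate $\sss$.

ii) Let us first prove that $\LL^{jj}\cap\pp_2=\sss_j\cap\pp$. Write $\LL^{jj}=\sss_j\otimes U$. Since $\beta_j$ has maximal length, the eigenspace of $\ad H_j$ with eigenvalue $2$ is the root space $\LL_{\beta_j}$. Hence $H_j\otimes U\subset[\LL_{-\beta_j},\LL_{\beta_j}]$. This last space centralizes $\mathbf a$ and is orthogonal to $\ker\beta_j$, so it meets $\pp$ in $\R H_j$. The spaces $H_j\otimes U$ and $S_j\otimes U$ are $\theta$-invariant and are exchanged by $\ad J_j$, and their sum contains $\LL^{jj}\cap\pp_2$. The claim follows.

The differential $z\mapsto[Iz,a]+[b,z]$ preserves the isotypic components. On $\sss_j\cap\pp$ it equals $4\ip{a^j}{z}J_j$, with kernel $\R b^j$. On $\LL^{ij}\cap\pp_2$ it equals $2[b,z]$, by \eqref{cliff}. This is injective, because the eigenvalues $\pm r_i\pm r_j$ of $\ad b$ on $\LL^{ij}$ do not vanish.

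iii) The compact connected group generated by $\ad\kk_0$ acts unitarily on $(\pp_2,I)$. By \eqref{adj}, $\mu$ is a constant multiple of its moment map. Since $\ip J{\mu(z)}=2|z|^2$, the set $\mu^{-1}(W_0)$ is a circle bundle over a fiber of the moment map of the projective space of $\pp_2$. By Kirwan's theorem \cite{Kir,LMTW}, for a Hamiltonian action of a compact connected group on a compact connected manifold, the fibers of the moment map are connected. So $\mu^{-1}(W_0)$ is connected. By ii), the torus is open in it, and it is also closed. The last assertion follows from \eqref{calib} and \eqref{defect}.
\end{proof}

\subsection{Reduction to the torus}

When $\zz\neq0$ the controls $u_w$ are abnormal. We deal with this by dropping the constraint along $\zz$, and by showing afterwards that it holds automatically. Let $\pi$ be the orthogonal projection of $\LL$ onto $\zz^\perp$. For $u$ close to $\cM_0(q_0)$, define $\omega(u)\in\T^m$ by normalizing the numbers $\ip{a_1}{H_j}+\ii\ip{a_1}{S_j}$. Then $\omega(u_w)=w$. Set $\Psi_\delta=(\pi\cE_\delta,\omega)$.

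\begin{proposition}\label{p-red}
The map $\Psi_0$ is a submersion at each $u_w$. For $q\in\hh$ close to $q_0$ and $\delta$ small, $C$ has a unique minimizer $u(w,q,\delta)$ near $u_w$ on the set $\{\Psi_\delta=(q,w)\}$. It is smooth in $(w,q,\delta^2)$ and takes values in $\hh\cap\pp$. Setting $\cF(w,q,\delta)=C(u(w,q,\delta))$, we have
\[
V_\delta(q)=\min_{w\in\T^m}\cF(w,q,\delta),
\]
and $w\mapsto u(w,q,\delta)$ is a bijection from the set of minimum points onto $\cM_\delta(q)$.
\end{proposition}

\begin{proof}
By \eqref{E0} and Lemma \ref{l-torus}~i), $\pi\cE_0$ is a submersion at $u_w$. It is constant on the torus $\cM_0(q_0)$, on which $\omega$ is a diffeomorphism. Hence $\Psi_0$ is a submersion.

By \eqref{calib}, the Lagrangian $C-\ip JW-2\ip{a(w)}{\xi}$ has a critical point at $u_w$; notice that $J\perp\zz$. Its Hessian on $\ker d\Psi_0\subset\{a_0=0\}$ is $2D$. On $\{a_0=0\}$, by \eqref{defect}, $D$ is coercive modulo the finite dimensional space of the pairs $(z,Iz)$. By Lemma \ref{l-torus}~ii), this space meets $\ker d\Psi_0$ only in $0$. So the Hessian is coercive on $\ker d\Psi_0$. The implicit function theorem gives, uniformly in $w$, a unique constrained critical point $u(w,q,\delta)$ near $u_w$. It is smooth in the parameters, and it is the strict minimizer near $u_w$.

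The same argument applies to controls with values in $\hh\cap\pp$. For them $\cE_\delta$ takes values in $\hh$ and, by (A2), is a submersion onto $\hh$. We get a constrained critical point $u'$ with $\cE_\delta(u')=q$ and $\omega(u')=w$. Let $v$ be a variation with values in $\hh^\perp\cap\pp$. At $u'$ we have $dC(v)=0$, $d\omega(v)=0$ and $\pi\,d\cE_\delta(v)\in\hh^\perp$, the last because $[\hh,\hh^\perp]\subset\hh^\perp$ and $\zz\subset\hh^\perp$. Hence the $\hh$-component of any element of $\ker d\Psi_\delta$ is again in $\ker d\Psi_\delta$, and $u'$ is critical among all controls. By uniqueness $u'=u(w,q,\delta)$. In particular $\cE_\delta(u(w,q,\delta))=q$.

Finally, by Lemmas \ref{l-comp} and \ref{l-torus}~iii), every $u\in\cM_\delta(q)$ is close to $u_{\omega(u)}$. Its cost is not greater than that of $u(\omega(u),q,\delta)$, so the two controls coincide.
\end{proof}

\subsection{Expression of the reduced cost}

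Consider a set of pairs $i<j$ with links $x_{ij}$. Given complex numbers $\eta_{ij},\zeta_j$ and $c\in\R$, define
\begin{gather*}
\xi'=\sum\big(\re\eta_{ij}\,x_{ij}+\im\eta_{ij}\,[J_j,x_{ij}]\big)\in\pp_0,\qquad
\xi''=\sum\big(\re\zeta_j\,H_j+\im\zeta_j\,S_j\big),\\
q_\eps=(\eps\xi'+\eps^2\xi'',\ W_0+\eps^2cJ_1)\in\hh,\qquad \kappa_{ij}=\frac{r_ir_j}{r_i^2+r_j^2}.
\end{gather*}
Notice that $|\xi'|^2=|\eta|^2=\sum|\eta_{ij}|^2$.

\begin{proposition}\label{p-exp}
We have $\cF(w,q_\eps,0)=\ip J{W_0}+\eps^2\mathcal Q(w)+O(\eps^3)$, where
\begin{equation}\label{Q}
\mathcal Q(w)=c+|\eta|^2-\sum\kappa_{ij}\re(\eta_{ij}^2w_i\overline w_j)+2\sum r_j\re(\zeta_j\overline w_j).
\end{equation}
The estimate holds locally uniformly, with all derivatives in $(w,\eta,\zeta,c)$.
\end{proposition}

\begin{proof}
Since $\cF$ is smooth, it is enough to find the Taylor coefficients. Let $u_w+\eps v+O(\eps^2)$ be a smooth curve on which $\Psi_0=(q_\eps,w)$. As $u_w$ is in the kernel of $D$ and $[J,\xi']=0$, formula \eqref{calib} gives its cost:
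\[
\ip J{W_0}+\eps^2\Big(c+\tfrac12|\eta|^2+D(v)+2\ip{\xi''}{a}\Big)+O(\eps^3).
\]
Since $\Psi_0$ is a submersion, every solution $v$ of the linearized constraint comes from such a curve. So we must minimize $D(v)$ over these solutions. The constant coefficient of $v$ is $a_0=\xi'$, and its first mode $(\alpha,\beta)$ satisfies $[b,\alpha]+[\beta,a]=[b,\xi']$.

The right hand side is in $\kk_2$, and only the components in $\pp_0$ contribute to $\kk_2$. Setting all other components and all higher modes equal to zero preserves this equation, gives $d\omega(v)=0$, and does not increase $D$. Hence the minimum is
\begin{equation}\label{R}
R(w)=\min\big\{|\alpha|^2+|\beta|^2\ \big|\ \alpha,\beta\in\pp_0,\ \Lambda(\alpha,\beta)=[b,\xi']\big\},
\end{equation}
where $\Lambda:\pp_0\times\pp_0\to\kk_2$ is given by $\Lambda(\alpha,\beta)=[b,\alpha]+[\beta,a]$.

We have $\Lambda\Lambda^*=(\ad a)^2+(\ad b)^2$. On $\LL^{ij}\cap\kk_2$, \eqref{cliff} gives $b^ib^j=a^ia^jJ_iJ_j=-a^ia^j$. So $\Lambda\Lambda^*=2(r_i^2+r_j^2)$ there, and
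\[
R(w)=\sum\frac{|[b,\xi'_{ij}]|^2}{2(r_i^2+r_j^2)},
\]
where $\xi'_{ij}$ is the component of $\xi'$ in $\LL^{ij}$.

The elements $H_j,S_j$ act on $x_{ij}$ as $-H_i,-S_i$. Therefore
\begin{equation}\label{link}
[b,x_{ij}]=[\re\tau\,S_i-\im\tau\,H_i,\ x_{ij}],\qquad\tau=r_iw_i-r_jw_j,
\end{equation}
and this vector has norm $|\tau|$. If $\eta_{ij}=|\eta_{ij}|e^{\ii t}$, then $\xi'_{ij}=|\eta_{ij}|e^{t\ad J_j}x_{ij}$. The automorphism $e^{t\ad J_j}$ multiplies $w_j$ by $e^{2\ii t}$. Hence $|[b,\xi'_{ij}]|=|\eta_{ij}|\,|r_iw_i-e^{-2\ii t}r_jw_j|$, and
\begin{equation}\label{R2}
R(w)=\tfrac12|\eta|^2-\sum\kappa_{ij}\re(\eta_{ij}^2w_i\overline w_j).
\end{equation}
This gives \eqref{Q}.
\end{proof}

\section{Minimum functions on tori}\label{s-min}

\subsection{Approximation}

The duality argument below is the one that Cybenko \cite{Cyb} used for networks with one hidden layer. For $\lambda\in\C^l$ and $y\in\T^l$ we write $\lambda\cdot y=\sum\lambda_iy_i$.

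\begin{lemma}\label{l-dense}
Let $X$ be a compact manifold, possibly with boundary. The finite sums
\begin{equation}\label{net}
c(x)-\sum_jt_j(x)\,|1+\lambda_j\cdot y|,\qquad c,t_j\in C^\infty(X),\quad t_j>0,\quad\lambda_j\in\C^l,\quad|\lambda_j|\leq\frac1{2\sqrt l},
\end{equation}
are dense in $C^\infty(X\times\T^l)$.
\end{lemma}

\begin{proof}
They form a convex cone. If it is not dense, some nonzero continuous linear functional $T$ is nonnegative on it. Then $T$ vanishes on functions of $x$ alone. Fix $t>0$ in $C^\infty(X)$ and set $\chi(\lambda)=T(t\,|1+\lambda\cdot y|)\leq0$.

By unitary invariance, the integral of $|1+\lambda\cdot y|$ over the ball $|\lambda|\leq1/(2\sqrt l)$ does not depend on $y\in\T^l$. So $\chi$ has integral zero, hence $\chi\equiv0$. Now write $|1+\lambda\cdot y|=(1+\lambda\cdot y)^{1/2}(1+\overline\lambda\cdot\overline y)^{1/2}$. Its derivative $\partial_\lambda^\alpha\partial_{\overline\lambda}^\beta$ at $\lambda=0$ is a nonzero multiple of $y^\alpha\overline y^\beta$. Thus $T$ vanishes on the products of positive functions of $x$ with trigonometric polynomials in $y$. These span a dense subspace, a contradiction.
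\end{proof}

\subsection{Removing the error}

The next lemma is a global form of the stability of versal families. Its proof combines Malgrange's preparation theorem with an argument of Tougeron \cite{Tou}.

\begin{lemma}\label{l-stab}
Let $F\in C^\infty(M\times\T^l)$ be of finite type. There are a closed ball $B$, centered at $0$, in a finite dimensional space $\mathcal P\subset C^\infty(\T^l)$, and an open neighborhood $\mathcal O\subset C^\infty(M\times B\times\T^l)$ of the function $(x,\varphi,y)\mapsto F(x,y)+\varphi(y)$, with the following property. For every $F'\in\mathcal O$ there is a smooth map $x\mapsto\varphi_x\in B$ such that, for all $x\in M$, the minimum of $F'(x,\varphi_x,\cdot)$ equals $f(x)$ and is attained exactly on $Z_x$.
\end{lemma}

\begin{proof}
We use angular coordinates on $\T^l$ and write $\nabla$ for the gradient in $y$. Let $\mathcal J$ be the ideal generated by the components of $\nabla F$. The set $Z=\{(x,y)\mid y\in Z_x\}$ is compact.

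\emph{Step 1: choice of $\mathcal P$.} In a smooth family, a critical point of finite multiplicity $N_0$ splits into at most $N_0$ critical points, each of multiplicity at most $N_0$ (see \cite[Ch.~VII]{GG}). By compactness, there is $N$ such that every $Z_x$ has at most $N$ points, each of multiplicity at most $N$. For fixed $x$, the germs vanishing to order $2N$ at $y\in Z_x$ then belong to $\mathcal J^2$. Let $\mathcal P$ be the space of trigonometric polynomials of a degree high enough to interpolate jets of order $2N$ at any $N$ points. Let $B$ be its unit ball.

\emph{Step 2: division.} We claim that every $e\in C^\infty(M\times B\times\T^l)$ can be written as
\begin{equation}\label{div}
e(x,\varphi,y)=P(x,\varphi)(y)+\nabla F^T\,Q(x,\varphi,y)\,\nabla F+e_0(x,\varphi,y).
\end{equation}
Here $P$ is smooth with values in $\mathcal P$, $Q$ is a smooth matrix, and $e_0$ vanishes near $Z\times B$.

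Fix $(x_0,\varphi_0)$. Consider the direct sum, over $y\in Z_{x_0}$, of the rings of germs at $(x_0,\varphi_0,y)$ modulo $\mathcal J^2$. It is a module over the germs at $(x_0,\varphi_0)$. By Step 1, its quotient by the maximal ideal is spanned by $\mathcal P$. By the preparation theorem \cite[Ch.~IV]{GG} each summand is finitely generated, so by Nakayama's lemma $\mathcal P$ generates the module. This gives \eqref{div}, with $e_0=0$, for $(x,\varphi)$ near $(x_0,\varphi_0)$ and $y$ in a neighborhood of $Z_{x_0}$. That neighborhood contains $Z_x$ for $x$ near $x_0$. A cutoff in $y$ and a partition of unity in $(x,\varphi)$ prove the claim.

Take a countable basis of open neighborhoods $\mathcal N$ of $Z$. For each $\mathcal N$, the triples $(P,Q,e_0)$ with $e_0=0$ on $\mathcal N\times B$ form a Fr\'echet space, and \eqref{div} is a continuous linear map from it to $C^\infty(M\times B\times\T^l)$. The images of these maps cover the target, so one of them is not meager. By the open mapping theorem, that map is onto and open. Fix the corresponding $\mathcal N$. Then every small $e$ has a decomposition \eqref{div} with $P,Q$ small and $e_0=0$ on $\mathcal N\times B$.

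\emph{Step 3: conclusion.} Apply this to $e=F'-F-\varphi$. By the contraction principle, the equation $\varphi+P(x,\varphi)=0$ has a small solution $\varphi_x$, smooth in $x$. On $\mathcal N$ we get
\[
F'(x,\varphi_x,y)=F(x,y)+\nabla F^TQ\,\nabla F .
\]
Write $F(x,y+h)=F(x,y)+\nabla F^Th+h^T\Theta(x,y,h)h$ with $\Theta$ smooth. For $Q$ small, the matrix equation
\[
U+U^T\Theta(x,y,U\nabla F)\,U=Q(x,\varphi_x,y)
\]
has, by the implicit function theorem, a smooth solution $U(x,y)$ that is $C^1$-small in $y$. Then $\psi_x(y)=y+U\nabla F$ is a diffeomorphism of $\T^l$ that fixes each point of $Z_x$, and
\begin{equation}\label{equiv}
F'(x,\varphi_x,y)=F(x,\psi_x(y))\qquad\text{on }\mathcal N .
\end{equation}
Outside $\mathcal N$, the function $F-f$ has a positive lower bound. So $F'(x,\varphi_x,y)>f(x)$ there, if $\mathcal O$ is small enough.
\end{proof}

\section{Cut loci and distances}\label{s-cut}

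\subsection{The cut locus for large rank}

\begin{proof}[Proof of Theorem \ref{t-univ}]
We may assume that $Y=\T^l$. Indeed, embed $Y$ in a torus. Extend $F$ to a tubular neighborhood by composing with the projection and adding the squared distance from $Y$, and interpolate further away with a large constant. This changes neither $f$, nor the sets $Z_x$, nor the multiplicities.

Take $B$ and $\mathcal O$ from Lemma \ref{l-stab}. By Lemma \ref{l-dense} with $X=M\times B$, the set $\mathcal O$ contains a function $F'$ of the form \eqref{net}. Terms with $\lambda_j=0$ can be added freely, since they can be compensated in $c$. We add such terms so that some of the $t_j$ depend on $x\in M$ only and are the components of an embedding of $M$ in a Euclidean space. Number all the terms by $j=l+1,\dots,m$, and set $r_0=\max\{9,2m\}$.

Let $G$ have rank at least $r_0$, and take the admissible system of Lemma \ref{l-exist}~i). Fix a square root of each component $\lambda_{ji}$ of $\lambda_j$. In Proposition \ref{p-exp} choose, for $i\leq l<j$,
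\[
\eta_{ij}=\sqrt{t_j/\kappa_{ij}}\,\sqrt{\lambda_{ji}},\qquad\zeta_i=0,\qquad\zeta_j=-\frac{t_j}{2r_j},
\]
and use $c-|\eta|^2$ in place of $c$. This defines a point $q_\eps(x,\varphi)\in\hh$, smooth in $(x,\varphi)\in M\times B$. With $y=(w_1,\dots,w_l)$, formula \eqref{Q} becomes
\[
\mathcal Q=c-\sum_{j>l}t_j\re\big((1+\lambda_j\cdot y)\,\overline w_j\big).
\]
Since $1+\lambda_j\cdot y\neq0$, this function has a unique and nondegenerate minimum point with respect to $(w_{l+1},\dots,w_m)$. The minimum value is $F'(x,\varphi,y)$.

Choose first $\eps>0$ small, then $\delta$ small. The function
\[
\eps^{-2}\big(\cF(w,q_\eps(x,\varphi),\delta)-\ip J{W_0}\big)
\]
is then as close as we wish to $\mathcal Q$ in $C^\infty(M\times B\times\T^m)$. So it also has a unique and nondegenerate minimum point with respect to $(w_{l+1},\dots,w_m)$. Its minimum value $F''(x,\varphi,y)$ is smooth and close to $F'$, hence it belongs to $\mathcal O$.

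Let $\varphi_x$ be given by Lemma \ref{l-stab} applied to $F''$, and define
\[
\iota(x)=\Phi_\delta\big(q_\eps(x,\varphi_x)\big).
\]
The $\zeta_j$ are among the coordinates of $q_\eps$, up to a constant factor, so $\iota$ is an embedding. Its image tends to $\Id$ as $\delta\to0$. By Proposition \ref{p-red} and \eqref{dV},
\[
d(\Id,\iota(x))^2=\tfrac12|\delta|^2\big(\ip J{W_0}+\eps^2f(x)\big),
\]
and the optimal geodesics are in bijection with $Z_x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-riem}]
Let $\rho>0$ be smaller than the injectivity radius. Take a smooth nondecreasing function $\chi$ with $\chi(s)=s$ for $s\leq\rho^2/2$, and constant for $s\geq\rho^2$. On $Y=M^{N-1}$ set
\[
F(x,y)=N\sum_{i=1}^N\chi\big(d_M(y_{i-1},y_i)^2\big),\qquad y_0=o,\quad y_N=x .
\]
If $N\rho^2/2>\mathrm{diam}(M)^2$, the minimum is $d_M(o,x)^2$. It is attained exactly at the subdivisions into equal parts of the minimizing geodesics from $o$ to $x$. Near these points $F$ is the energy of broken geodesics, so Theorem \ref{t-univ} applies.
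\end{proof}

\begin{proof}[Proof of Corollary \ref{c-versal}]
In the proof of Theorem \ref{t-univ}, add terms with $\lambda_j=0$ until $2m=n$. Use the admissible system formed by $\hh=\LL=sl(2m,\R)$ and its diagonal blocks. Then Proposition \ref{p-red} describes all the endpoints near $\iota(x)$. After minimizing over $w_{l+1},\dots,w_m$, we find that near $\iota(x)$ the set $K_\Id$ is the Maxwell set of a family of functions on $\T^l$, with parameter in $G$.

By \eqref{equiv}, the restriction of this family to $\iota(M)$ is equivalent to $F$ near $Z_x$. Hence the family is versal. Versal unfoldings of a multigerm with the same number of parameters are equivalent (see \cite{Wal}). So the family is equivalent to $F$ with $s$ idle parameters, up to the addition of a function of the parameters. Such an equivalence preserves the germ of the Maxwell set.
\end{proof}

\subsection{The cut locus for rank at least two}

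We start from the nilpotent approximation.

\begin{proposition}\label{p-disc}
If the rank is at least two, there is $q$ such that $\cM_0(q)$ is disconnected.
\end{proposition}

\begin{proof}
We have two cases.

\textbf{Case 1: the restricted root system is $C_r$ or $BC_r$.} Use Lemma \ref{l-exist}~i) with $m=2$. Set $w^0=(1,\ii)$, $\xi=x_{12}$ and $q=(\xi,W_0-[b(w^0),\xi])$. By \eqref{calib}, $C-D$ is constant on $\cE_0^{-1}(q)$. A control with $D=0$ and $a_0=\xi$ has $W=\mu(z)-[Iz,\xi]$, where the two terms lie in $\kk_0$ and $\kk_2$. By Lemma \ref{l-torus}~iii) and \eqref{link}, it reaches $q$ if and only if $z=a(w)$ and
\[
r_1w_1-r_2w_2=r_1-\ii r_2 .
\]
This equation has exactly two solutions in $\T^2$. So $\cM_0(q)$ has two elements.

\textbf{Case 2: all other root systems.} Use Lemma \ref{l-exist}~ii). On $\hh=sl(3,\R)$ we have $|X|^2=\frac12\Tr(X^TX)$. Identify $so(3)$ with $\R^3$, so that $J=e_3$ and $W_0=e_3/2$. Take
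\[
q=(\xi,W_0),\qquad\xi=\eps(e_1e_3^T+e_3e_1^T)\in\pp_1,\qquad\eps>0\text{ small}.
\]
By Proposition \ref{p-red}, each $u\in\cM_0(q)$ takes values in $\hh$, is close to some $u_w$, and is a regular point of the problem in $\hh$. So it has a unique Lagrange multiplier $A\in so(3)$ for the constraint on $W$. This multiplier is continuous in $u$ and tends to $J$ as $\eps\to0$. Write $A=\sigma n$ with $|n|=1$ and $\sigma=1+s$. With $T=\ad A$, the Lagrange equations are $2\nu b_\nu=T(a_\nu-\xi)$ and $2\nu a_\nu=-Tb_\nu$. Hence
\begin{equation}\label{lagr}
(4\nu^2+T^2)(a_\nu-\xi)=-4\nu^2\xi .
\end{equation}
On $\hh\cap\pp$ the eigenvalues of $-T^2$ are $0,\sigma^2,4\sigma^2$. The first eigenspace is spanned by $nn^T-\frac13\Id$, and the second consists of the matrices $vn^T+nv^T$ with $v\perp n$. The squared norms of the three components of $\xi$ are therefore
\[
X_0=3\eps^2n_1^2n_3^2,\qquad X_1=\eps^2(n_1^2+n_3^2-4n_1^2n_3^2),\qquad X_2=\eps^2(1-n_1^2)(1-n_3^2).
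\]

Let us first prove that $s\neq0$. If $s=0$, then \eqref{lagr} with $\nu=1$ forces $X_2=0$, hence $A=J$. Then $a_1-\xi=z-\frac43\xi$ and $b_1=Iz-\frac23T\xi$, with $0\neq z\in\pp_2$, while the higher modes lie in $\pp_1$. On the standard module, $\ad z$ is invertible and $[Iz,\xi]=-[z,T\xi]$. So the component of $W$ in $\kk_1$ is
\[
-\tfrac43[Iz,\xi]-\tfrac23[T\xi,z]=2[z,T\xi]\neq0,
\]
which contradicts $W=W_0$.

Since $s\neq0$, the component of $a_1-\xi$ in the last eigenspace has squared norm $X_2/(1-\sigma^2)^2$, by \eqref{lagr}. As $\eps\to0$ this tends to $r_1^2=1/4$. Thus
\begin{equation}\label{one}
X_2/s^2\to1,
\end{equation}
and in particular $(n_1,n_2)\neq(0,0)$.

For multipliers close to $A$ the Lagrange equations have a unique solution. Evaluate on it the Lagrangian $\sum(|a_\nu|^2+|b_\nu|^2)-\ip A{W-W_0}$. A component of $\xi$ with eigenvalue $\lambda^2$ contributes its squared norm times
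\[
-\sum_{\nu\geq1}\frac{\lambda^2}{4\nu^2-\lambda^2}=\frac{\gamma(\lambda)-1}2,\qquad\gamma(\lambda)=\frac{\pi\lambda}2\cot\frac{\pi\lambda}2 .
\]
The gradient of this critical value with respect to $A$ is $W_0-W$. Hence our multiplier is a critical point of
\[
\Gamma=\sigma n_3+\eps^2\gamma(\sigma)+X_0\big(1-\gamma(\sigma)\big)+X_2\big(\gamma(2\sigma)-\gamma(\sigma)\big),
\]
which is, up to normalization, the reference function used in \cite{LZ}. Observe that $\gamma(\sigma)\to0$ and $s\gamma(2\sigma)\to1$.

Assume by contradiction that $n_1n_2\neq0$ for a sequence of minimizers with $\eps\to0$. Then $(\sigma,n_1^2,n_3)$ are local coordinates at $A$. The vanishing of the derivatives of $\Gamma$ in $n_1^2$ and in $n_3$ gives, respectively,
\[
\frac{1-n_3^2}{s}\to3,\qquad\frac{\eps^2}{s}\to\frac12 .
\]
Thus $X_2/s^2\to3/2$, which contradicts \eqref{one}.

So, for small $\eps$, the continuous map $u\mapsto(n_1,n_2)$ sends $\cM_0(q)$ into the union of the four open coordinate half-axes. Let $\varrho=\mathrm{diag}(-1,-1,1)$. The map $u\mapsto-\varrho u\varrho^{-1}$ preserves $\cM_0(q)$ and changes the sign of $(n_1,n_2)$. Hence $\cM_0(q)$ is disconnected.
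\end{proof}

\begin{proof}[Proof of Theorem \ref{t-two}]
Take $q$ from Proposition \ref{p-disc}. Cover the compact set $\cM_0(q)$ by two disjoint open sets $\cU_1,\cU_2\subset\mathcal H$, with $u_i\in\cU_i\cap\cM_0(q)$. By Lemma \ref{l-comp}, there is a ball $B_0$ around $q$ such that $\cM_\delta(q')\subset\cU_1\cup\cU_2$ for $q'\in B_0$ and $\delta$ small.

For $\tau<1$ close to $1$, the control $\tau u_i(\tau t)$ lies in $\cU_i$ and its endpoint $q_i$ lies in $B_0$. It is the only element of $\cM_0(q_i)$. Indeed another one, followed by the last part of $u_i$, would give an optimal control that is not analytic. By Lemma \ref{l-comp} again, there are balls $B_i\subset B_0$ around $q_i$ on which $\cM_\delta\subset\cU_i$ for all small $\delta$.

Fix such a $\delta\neq0$. The two sets $\{q'\in B_0\mid\cM_\delta(q')\cap\cU_i\neq\emptyset\}$ are closed in $B_0$ and cover it. So every segment from $B_1$ to $B_2$ contains a point of both sets, and $\Phi_\delta$ maps this point into $K_\Id$. The projection of $\Phi_\delta^{-1}(K_\Id)\cap B_0$ along $q_2-q_1$ thus contains an open subset of a hyperplane. Letting $\delta\to0$ we get the first statement.

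Let us prove the second one. In exponential coordinates, a symmetry is a linear map $\pm\phi$. Here $\phi$ belongs to the compact group $\mathcal A$ of automorphisms of $\LL$ commuting with $\theta$, whose Lie algebra is $\ad\kk$. In the compact case we identify $\ii\pp$ with $\pp$. Superscripts now denote fixed subspaces.
\begin{itemize}
\item \emph{Points fixed by some $\phi\neq1$.} There are finitely many conjugacy classes of isotropy groups $\mathcal S\subset\mathcal A$. Let $\mathcal S\neq\{1\}$. Since $\kk^{\mathcal S}$ preserves $\LL^{\mathcal S}$, the set $\mathcal A\cdot\LL^{\mathcal S}$ has dimension at most
\[
\dim\LL^{\mathcal S}+\dim\kk-\dim\kk^{\mathcal S}=\dim\kk+\dim\pp^{\mathcal S}.
\]
The subspace $\pp^{\mathcal S}$ is proper, because $\pp$ generates $\LL$, and it is tangent to a totally geodesic submanifold of the symmetric space. In an irreducible symmetric space, a proper totally geodesic submanifold has codimension at least equal to the rank \cite{BO}. So our set has codimension at least two.

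\item \emph{Points fixed by some $-\phi$.} They are fixed by $\phi^2$, so we may assume $\phi^2=1$. Such elements form finitely many conjugacy classes in $\mathcal A$. The set $\mathcal A\cdot\LL^{-\phi}$ has dimension at most
\[
\dim\LL^{-\phi}+\dim\kk-\dim\kk^{\phi}=\dim\LL^{-\phi}+\dim\kk^{-\phi}.
\]
The $(-1)$-eigenspace of an involution of a reductive algebra has dimension at most $\frac12(\dim+\rk)$, where $\rk$ is the dimension of a Cartan subalgebra. So the codimension is at least $\frac12(\dim\pp-\rk\LL-\rk\kk)$. By the classification \cite[Ch.~X]{Hel}, in rank at least two this number is at least two, except for the four algebras in the statement, for which it equals one.\qedhere
\end{itemize}
\end{proof}

\subsection{The sub-Riemannian distance in $SU(n)$ and $SL(n)$}

In this section we prove Theorem \ref{t-np}. Let $n=2m$ and $\hh=\LL=sl(n,\R)$, with the diagonal blocks $\sss_j$. Links exist for all pairs, and $\pp_1=0$. The spaces $\pp_0$ and $\pp_2$ consist of the matrices in $\pp$ that commute, resp.\ anticommute, with $J$. Moreover $\mu(z)=2Jz^2$. Since $\kk_2\subset\bigoplus_{i<j}\LL^{ij}$, we have $\Lambda\Lambda^*\geq1$ on $\kk_2$.

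We need estimates that are polynomial in $n$. The symbol $O^*(\eps)$ denotes a quantity bounded by $n^C\eps$, and \emph{small} means at most $n^{-C}$, for suitable absolute constants $C$. By the block normal form of skew-symmetric matrices,
\begin{equation}\label{comm}
\text{every $E\in\kk$ equals $[p',p]$ with $p,p'\in\pp$ and $|p|^2+|p'|^2=O^*(|E|)$.}
\end{equation}

\begin{lemma}\label{l-quant}
Let $\xi'$ be as in Proposition \ref{p-exp}, and let $q=(\xi',W_0)$. If $\eps=|\eta|$ and $|\delta|$ are small, then
\[
V_\delta(q)=\ip J{W_0}+\tfrac12\eps^2+\min_{w\in\T^m}R(w)+O^*(\eps^3+|\delta|^{1/2}).
\]
\end{lemma}

\begin{proof}
Let first $\delta=0$. By \eqref{calib}, we have to estimate the minimum of $D$ on $\cE_0^{-1}(q)$.

\emph{Lower bound.} The control with $a_0=\xi'$, $a_1=a+\xi'$, $b_1=b$ reaches $q$ with $D=\eps^2$. So $R\leq\eps^2$, and a minimizer $u$ has $D(u)\leq\eps^2$ and $C(u)=O^*(1)$. By \eqref{defect}, its first mode is $a_1=z+\alpha$, $b_1=Iz+z'+\beta$, where $z,z'\in\pp_2$, $\alpha,\beta\in\pp_0$ and $|z'|,|\alpha|,|\beta|\leq\eps$. Its higher modes contribute $O(\eps^2)$ to $W$. The components in $\kk_0$ and $\kk_2$ of the equation $W=W_0$ give
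\[
z^2=\Delta+O^*(\eps),\qquad[Iz,\alpha-\xi']+[\beta,z]=O^*(\eps^2),
\]
where $\Delta$ is the diagonal matrix equal to $r_j^2$ on the $j$-th block.

From the first equation, $[z,\Delta]=O^*(\eps)$, so the off-diagonal blocks of $z$ are $O^*(\eps)$. The $j$-th diagonal block is then a traceless symmetric matrix of norm $r_j+O^*(\eps)$. Hence $z=a(w)+O^*(\eps)$ for some $w$. The second equation becomes $\Lambda(\alpha,\beta)=[b,\xi']+O^*(\eps^2)$. Since $\Lambda\Lambda^*\geq1$, we get $|(\alpha,\beta)|\geq\sqrt{R(w)}-O^*(\eps^2)$. Thus $D(u)\geq R(w)-O^*(\eps^3)$.

\emph{Upper bound.} Fix $w$ and let $(\alpha,\beta)$ realize the minimum in \eqref{R}. On symmetric matrices, the operator $z\mapsto az+za$ is self-adjoint. It exchanges the matrices commuting and anticommuting with $J$. Its kernel is spanned by the $b^j\in\pp_2$, and its other eigenvalues have modulus at least $1/2$. Hence there is $z\in\pp_2$ with
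\[
2J(az+za)=-[\beta,\alpha-\xi'],\qquad z=O^*(\eps^2).
\]
The control with $a_0=\xi'$, $a_1=a+z+\alpha$, $b_1=b+Iz+\beta$ has $D=R(w)$ and $W=W_0-E$, where $E=O^*(\eps^3)$. Write $E=[p',p]$ as in \eqref{comm}, and add the modes $a_2=2p$, $b_2=p'$, $b_3=-\frac32p'$. By \eqref{E0} they add exactly $E$ to $W$, and they add $O^*(\eps^3)$ to $D$.

\emph{Passage to $\delta\neq0$.} For $X$ in the Lie algebra of $G$, let $d_0(X)$ be the least length of a control for which the first two terms of the Magnus series add up to $X$. This is the distance in the nilpotent approximation. By \eqref{comm}, $d_0(X)=O^*(|X|^{1/2})$ for $|X|\leq1$.

For a control of small length $\ell$, the rest of the Magnus series is $O(\ell^3)$, with an absolute constant. So, for small $X$, there is a path of length $O^*(|X|^{1/2})$ that leaves a remainder $e^{X'}$ to reach $e^X$, with $|X'|=O^*(|X|^{3/2})\leq|X|/4$. Iterating, we get $d(\Id,e^X)=O^*(|X|^{1/2})$.

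Now let $\ell=d_0(X)$ be small. An optimal control of the nilpotent problem misses $e^X$ by $O(\ell^3)$, so $d(\Id,e^X)\leq\ell+O^*(\ell^{3/2})\leq2\ell$. In the same way, an optimal control of $G$ gives $\ell\leq d(\Id,e^X)+O^*(\ell^{3/2})$. For $X=\log\Phi_\delta(q)$ we have $\ell^2=\frac12|\delta|^2V_0(q)=O^*(|\delta|^2)$. By \eqref{dV}, $V_\delta(q)=V_0(q)+O^*(|\delta|^{1/2})$.
\end{proof}

Quadratic optimization on $\T^m$ is known to be NP-hard \cite{ZH}. Since we need an inverse polynomial gap, we give a direct reduction from the NP-complete problem of $3$-colorability \cite{GJ}.

\begin{proof}[Proof of Theorem \ref{t-np}]
Take a simple graph with $N\geq1$ edges. For each edge $e=\{i,j\}$ add a new vertex, also called $e$, joined to $i$ and $j$. Let $m$ be the total number of vertices, and set
\[
P(w)=\sum_{e=\{i,j\}}|w_i+w_j+w_e|^2,\qquad w\in\T^m .
\]
If the graph is $3$-colorable, then $\min P=0$: use the cube roots of unity as colors.

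Conversely, assume $P(w)\leq\rho^2$. For each edge, $|w_i+w_j|$ is within $\rho$ of $1$, so $w_i/w_j$ is within $O(\rho)$ of a primitive cube root of unity. Rotate each connected component so that one of its vertices has $w_i=1$. Then every vertex of the original graph is within $O(m\rho)$ of a cube root of unity. If $\rho=c_*/m$, with $c_*>0$ a small absolute constant, these roots form a $3$-coloring. Hence $\min P\geq c_*^2/m^2$ for graphs that are not $3$-colorable.

Set $\eta_{ij}=\ii\lambda\kappa_{ij}^{-1/2}$ on the edges of the enlarged graph, and $\eta_{ij}=0$ on the other pairs. Then $|\eta|=O^*(\lambda)$. By \eqref{dV}, \eqref{R2} and Lemma \ref{l-quant},
\[
\frac{2}{|\delta|^2}\,d(\Id,\Phi_\delta(q))^2=2\sum_jr_j^2+|\eta|^2-\frac32N\lambda^2+\frac{\lambda^2}2\min P+O^*(\lambda^3+|\delta|^{1/2}).
\]
The first three terms on the right are explicit. Choose $\lambda=n^{-C_1}$ and then $|\delta|=n^{-C_2}$, with absolute integers $C_1,C_2$, so that the error is less than $\lambda^2c_*^2/(10m^2)$. Then the value of $d(\Id,\Phi_\delta(q))$, up to an error $2n^{-C}$, decides $3$-colorability, for a suitable absolute $C$.

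Finally, round $\log\Phi_\delta(q)$ to a matrix $X$ of the Lie algebra with entries in $\mathbb Q(\ii)$. Since $d(\Id,e^{X'})=O^*(|X'|^{1/2})$, entries of $O(\log n)$ bits suffice to change the distance by less than $n^{-C}$. The matrix $X$ is computed from the graph in polynomial time.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABB} A. Agrachev, D. Barilari, U. Boscain, \emph{A Comprehensive Introduction to Sub-Riemannian Geometry}, Cambridge University Press, 2020.

\bibitem{AGL} A. Agrachev, A. Gentile, A. Lerario, Geodesics and horizontal-path spaces in Carnot groups, \emph{Geom. Topol.} 19 (2015).

\bibitem{AD} F. Albertini, D. D'Alessandro, On symmetries in time optimal control, sub-Riemannian geometries and the K-P problem, arXiv:1606.09280.

\bibitem{AS} A. Ardentov, Yu. Sachkov, Maxwell strata and cut locus in sub-Riemannian problem on Engel group, arXiv:1710.00216.

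\bibitem{BHY1} W. Bauer, Z. Han, Z. Yang, Sub-Laplacians on compact Lie groups: heat kernels, distance, and zeta determinants, arXiv:2608.31070.

\bibitem{BHY2} W. Bauer, Z. Han, Z. Yang, Sub-Riemannian distances on Lie groups: tangent asymptotics and Hermitian matrix formulas, arXiv:2611.31447.

\bibitem{Bel} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in \emph{Sub-Riemannian Geometry}, Progr. Math. 144, Birkh\"auser, 1996.

\bibitem{BO} J. Berndt, C. Olmos, On the index of symmetric spaces, \emph{J. Reine Angew. Math.} 737 (2018).

\bibitem{BCG} U. Boscain, T. Chambrion, J.-P. Gauthier, On the K+P problem for a three-level quantum system: optimality implies resonance, \emph{J. Dynam. Control Systems} 8 (2002).

\bibitem{BR} U. Boscain, F. Rossi, Invariant Carnot-Caratheodory metrics on $S^3$, $SO(3)$, $SL(2)$ and lens spaces, \emph{SIAM J. Control Optim.} 47 (2008); arXiv:0709.3997.

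\bibitem{Bro82} R. Brockett, Control theory and singular Riemannian geometry, in \emph{New Directions in Applied Mathematics}, Springer, 1982.

\bibitem{Bro99} R. Brockett, Explicitly solvable control problems with nonholonomic constraints, \emph{Proc. 38th IEEE Conference on Decision and Control}, 1999.

\bibitem{Buc} M. Buchner, Stability of the cut locus in dimensions less than or equal to 6, \emph{Invent. Math.} 43 (1977).

\bibitem{Cyb} G. Cybenko, Approximation by superpositions of a sigmoidal function, \emph{Math. Control Signals Systems} 2 (1989).

\bibitem{DS} D. D'Alessandro, B. Sheller, On K-P sub-Riemannian problems and their cut locus, arXiv:1904.12063.

\bibitem{GJ} M. Garey, D. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{Gav} B. Gaveau, Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents, \emph{Acta Math.} 139 (1977).

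\bibitem{GS} H. Gluck, D. Singer, Scattering of geodesic fields, I, \emph{Ann. of Math.} 108 (1978).

\bibitem{GG} M. Golubitsky, V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{Hel} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{IV} J. Itoh, C. V\^ilcu, Every graph is a cut locus, arXiv:1103.1759.

\bibitem{KM} M. Kapovich, J. Millson, Universality theorems for configuration spaces of planar linkages, \emph{Topology} 41 (2002).

\bibitem{Kir} F. Kirwan, Convexity properties of the moment mapping, III, \emph{Invent. Math.} 77 (1984).

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman, C. Woodward, Non-abelian convexity by symplectic cuts, \emph{Topology} 37 (1998).

\bibitem{LZ} H.-Q. Li, Y. Zhang, A complete answer to the Gaveau--Brockett problem, arXiv:2112.07927.

\bibitem{NS} R. Neel, L. Sacchelli, Uniform, localized asymptotics for sub-Riemannian heat kernels, their logarithmic derivatives, and associated diffusion bridges, arXiv:2012.12888.

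\bibitem{Sac} Yu. Sachkov, Cut time and optimal synthesis in sub-Riemannian problem on the group of motions of a plane, arXiv:0903.0727.

\bibitem{Sak} T. Sakai, On the structure of cut loci in compact Riemannian symmetric spaces, \emph{Math. Ann.} 235 (1978).

\bibitem{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Wal} C. T. C. Wall, Geometric properties of generic differentiable manifolds, in \emph{Geometry and Topology}, Lecture Notes in Math. 597, Springer, 1977.

\bibitem{ZH} S. Zhang, Y. Huang, Complex quadratic optimization and semidefinite programming, \emph{SIAM J. Optim.} 16 (2006).

\end{thebibliography}

\end{document}
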